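\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\pre}{{}_{\leq}}
\newcommand{\suf}{{}_{\preceq}}
\newcommand{\fac}{{}_{\sqsubseteq}}
\newcommand{\sub}{{}_{\Subset}}

\title{Quotient Complexity of Closures: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The prefix-closure of a language consists of all prefixes of its words;
suffixes, factors, and subwords (subsequences) give three more closures.
For a language with $n$ quotients, these four closures have at most
$n$, $2^n-1$, $2^{n-1}$, and $2^{n-2}+1$ quotients, respectively,
and Brzozowski, Jir\'askov\'a, and Zou showed that none of these bounds can be lowered.
We give a short proof of their theorem, with the same alphabet sizes,
that needs neither a subset automaton nor an induction.
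The upper bounds come from cutting a word in two.
The exponential lower bounds come from words that spell out subsets.
\end{abstract}

\section{Introduction}

The \emph{quotient complexity}, or \emph{state complexity}, of a regular language
is the size of its minimal complete deterministic finite automaton (dfa);
see~\cite{Brz10,YZS94} for background.
We consider how much this number can grow when a language is closed
under prefixes, suffixes, factors, or subwords.

Suffix-closure amounts to letting a dfa start in any state.
Such automata were examined in 1974 by Gill and Kou~\cite{GiKo74},
and in 1979 Veloso and Gill~\cite{VeGi79} found binary examples with maximal blow-up.
Prefix-, suffix-, and factor-closure were treated by Kao, Rampersad, and Shallit~\cite{KRS09},
and subword-closure by Okhotin~\cite{Okh10}.
In 2009 Brzozowski, Jir\'askov\'a, and Zou~\cite[Theorem~1]{BJZ09}
gave tight bounds for all four closures.
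That theorem is our subject; we do not revisit their results on operations within the classes of closed languages.
The subword case was proved again, with the same witness,
by Karandikar, Niewerth, and Schnoebelen~\cite{KNS16}.

The longest part of these proofs is the lower bounds for suffixes and factors,
where one must find the reachable states of a subset automaton and then distinguish them.
In~\cite{BJZ09} reachability is an induction on the size of a subset, with three cases.
In~\cite{KRS09} it rests on words built from the gaps between the omitted states,
with the intermediate subsets tracked modulo the number of states.
We avoid this work by choosing witnesses in which all letters act alike, except in one state.
A subset is then selected by reading its characteristic word.
One language, ``every $(n-1)$st letter is $a$'', meets three of the five bounds of the theorem,
because its factors express the condition that two sets intersect.
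For the bound $2^n-1$ we read the characteristic word twice.

The ingredients have precedents.
Our dfa for $2^n-1$ has the transitions of the dfa used for $\Sigma^*L$ in~\cite[Theorem~2]{BJL09},
where it is traced to the star witness of~\cite{YZS94},
and where quotients are also separated directly by words of a fixed length.
Characteristic words are read along a cycle with one missing transition in~\cite{CJMPS14},
for complements of nondeterministic automata;
we also recall a similar language serving for the reversal of right ideals in~\cite{BJL09}.
What we add is the use of these devices for suffix- and factor-closure.
For subword-closure we keep the witness and the counting idea of~\cite{BJZ09},
and index words by sets of letters as in~\cite{KNS16}.
There our changes are smaller: the argument becomes the same intersection test,
and $n=2$ is no longer a special case.
The proof below uses no result from these papers.

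\section{Quotient Complexity}

Throughout, $\Sigma$ is a finite non-empty alphabet and $\epsilon$ is the empty word.
The positions in a word are numbered $0,1,2,\ldots$
The \emph{quotient} of $L\subseteq\Sigma^*$ by a word $w$ is $L_w=\{x\mid wx\in L\}$,
and $\kappa(L)$ counts the different quotients.
If a dfa for $L$ has only reachable states,
then the quotients of $L$ are the languages accepted from these states.
As in~\cite{BJZ09}, ``$L$ has $\emptyset$'' means that some quotient of $L$ is empty.

We write $x\leq z$, $x\preceq z$, $x\sqsubseteq z$, and $x\Subset z$
when $x$ is a prefix, suffix, factor, and subword (subsequence) of $z$, respectively.
For each of these relations $\unlhd$, the \emph{closure} ${}_{\unlhd}L$
is the set of words $x$ such that $x\unlhd z$ for some $z\in L$.
All our upper bounds are read off the following formulas.

\begin{proposition}\label{prop}
For every language $L$ and word $w$,
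\begin{align*}
(\pre L)_w&=\pre(L_w), &
(\suf L)_w&=\bigcup_{u:\,w\preceq u}L_u,\\
(\fac L)_w&=\bigcup_{u:\,w\preceq u}\pre(L_u), &
(\sub L)_w&=\bigcup_{u:\,w\Subset u}\sub(L_u).
\end{align*}
\end{proposition}

\begin{proof}
The word $wx$ is a prefix, suffix, factor, or subword of $z$
exactly when $z$ can be cut as $uv$ so that, respectively,
$w=u$ and $x\leq v$; \ $w\preceq u$ and $x=v$; \ $w\preceq u$ and $x\leq v$; \ or $w\Subset u$ and $x\Subset v$.
Moreover, $uv\in L$ means $v\in L_u$.
\qed
\end{proof}

For lower bounds we use words $x_S$, indexed by sets, and words $y_r$, indexed by their possible elements,
such that $x_Sy_r\in K$ if and only if $r\in S$.
Then $K_{x_S}$ determines $S$, so different sets give different quotients of $K$.

Given two letters $a\neq b$, a length $m$, and a set $S\subseteq\{0,\ldots,m-1\}$,
the \emph{characteristic word} $w_S$ has length $m$,
with $a$ in the positions that belong to $S$ and $b$ in the others.
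For example, if $m=4$, then $w_{\{1,2\}}=baab$.

\section{Closure Operations}

A language with one quotient is $\emptyset$ or $\Sigma^*$ and equals all its closures,
so we assume that there are at least two quotients.

\begin{theorem}[Closure Operations~\cite{BJZ09}]\label{thm}
If $\kappa(L)=n\geq 2$, then the following hold.\\
1. $\kappa(\pre L)\leq n$.\\
2. $\kappa(\suf L)\leq 2^{n-1}$ if $L$ has $\emptyset$, and $\kappa(\suf L)\leq 2^n-1$ if it does not.\\
3. $\kappa(\fac L)\leq 2^{n-1}$.\\
4. $\kappa(\sub L)\leq 2^{n-2}+1$.\\
For every $n\geq2$, the bounds in 1--3 are attained over every alphabet with $|\Sigma|\geq 2$,
and the bound in 4 over every alphabet with $|\Sigma|\geq n-2$.
\end{theorem}

\begin{proof}
1. By Proposition~\ref{prop}, $(\pre L)_w$ depends only on $L_w$, which gives the bound.

For tightness, put $m=n-1$ and, for $0\leq r<m$, let
\[
A_r=\{z\in\Sigma^*\mid z \text{ has $a$ in each of its positions congruent to $r$ modulo $m$}\}.
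\]
A characteristic word $w_S$ of length $m$ lies in $A_r$ if and only if $r\in S$,
so the $A_r$ are non-empty and distinct.
The quotient of $A_0$ by $w$ is empty if $w\notin A_0$,
and is $A_r$ with $r\equiv-|w|\pmod m$ otherwise.
Hence $A_0$ has exactly $n$ quotients, namely $A_0,\ldots,A_{m-1}$ and $\emptyset$.
Since $\pre A_0=A_0$, it meets the bound.

\smallskip
2. Each quotient of $\suf L$ is the union of a non-empty family of quotients of $L$,
and there are $2^n-1$ such families.
If $L$ has $\emptyset$, only the other $n-1$ quotients affect the union,
which leaves at most $2^{n-1}$ values.

The language $A_0$ has $\emptyset$, and its suffix-closure is the union of its quotients,
$K=A_0\cup\cdots\cup A_{m-1}$.
For characteristic words of length $m$, we have $w_Sw_T\in A_r$ if and only if $r\in S\cap T$. Thus
\[
w_Sw_T\in K\iff S\cap T\neq\emptyset.
\]
Taking singletons for $T$ shows that the $2^{n-1}$ quotients $K_{w_S}$ are distinct.

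For the other bound, let $L$ be accepted by the dfa with states $0,\ldots,n-1$,
in which $0$ is the initial and the only accepting state,
and the transition on a letter $c$ is
\[
\delta(q,c)=
\begin{cases}
q-1 & \text{if } q>0,\\
n-1 & \text{if } q=0 \text{ and } c=a,\\
0   & \text{if } q=0 \text{ and } c\neq a.
\end{cases}
\]
The letter $a$ permutes the states cyclically.
So all states are reachable and, for $0\leq r<n$, the word $a^r$ is accepted from state $r$ and from no other.
Therefore $\kappa(L)=n$, the language $L$ does not have $\emptyset$,
and $K=\suf L$ consists of the words accepted from at least one state.

Let $S$ be a non-empty set of states, and read the word $w_S$ of length $n$ from state $q$.
The dfa counts down to $0$ on the first $q$ letters, and then waits for an~$a$.
If it finds one in position $s$, it moves to $n-1$,
and the remaining $n-1-s$ letters take it to $s$.
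In other words, \emph{$w_S$ sends $q$ to the least $s\in S$ with $s\geq q$, or to $0$ if there is none.}
So $w_S$ maps all states into $S\cup\{0\}$, maps $0$ into $S$, and fixes each state of $S$.
It follows that $w_Sw_S$ maps the set of all states onto $S$, whence
\[
w_Sw_S\,a^r\in K\iff r\in S \qquad (0\leq r<n).
\]
This gives $2^n-1$ distinct quotients of $K$.

\smallskip
3. If $L$ does not have $\emptyset$, then every word is a prefix of a word of $L$,
and so $\fac L=\sub L=\Sigma^*$.
Otherwise, each quotient of $\fac L$ is a union of some of the languages $\pre X$,
where $X$ ranges over the $n-1$ non-empty quotients of $L$.
There are at most $2^{n-1}$ such unions.

The bound is met by $A_0$: it is prefix-closed, so $\fac A_0=\suf A_0$, and part 2 applies.

\smallskip
4. As in part 3, we may assume that $L$ has $\emptyset$.
Each quotient of $\sub L$ is a union of languages $\sub X$, with $X$ a non-empty quotient of $L$.
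All of these lie in $\sub L$, since every $v\in L_u$ is a subword of $uv\in L$.
A union that uses $X=L$ therefore equals $\sub L$,
and the other $n-2$ choices of $X$ give at most $2^{n-2}$ unions.

For tightness, choose $\Gamma\subseteq\Sigma$ with $|\Gamma|=n-2$, and let
\[
B_c=(\Sigma\setminus\{c\})^*,\qquad
L=\{\epsilon\}\cup\bigcup_{c\in\Gamma}cB_c,\qquad
K=\sub L.
\]
The quotients of $L$ are $L$, $\emptyset$, and the $B_c$ with $c\in\Gamma$.
They are distinct, because $L$ contains $\epsilon$ and all letters of $\Gamma$,
while $B_c$ contains $\epsilon$ and all letters except $c$.
So $\kappa(L)=n$.

Fix a letter $d\in\Sigma$. Then $K_d=\bigcup_{c\in\Gamma}B_c$.
Indeed, if $dz\Subset cy$ with $y\in B_c$, then $z\Subset y$, so $z\in B_c$.
Conversely, if $z\in B_c$, then $dz$ belongs to $L$ when $d=c$, and is a subword of $cdz\in L$ when $d\neq c$.

For $S\subseteq\Gamma$, let $v_S$ be a word listing the letters of $\Gamma\setminus S$ once each.
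For $c\in\Gamma$, we have $v_Sv_T\in B_c$ if and only if $c\in S\cap T$. Thus
\[
d\,v_Sv_T\in K\iff S\cap T\neq\emptyset.
\]
Taking singletons for $T$ shows that the $2^{n-2}$ quotients $K_{dv_S}$ are distinct.
Taking $T=\emptyset$ shows that none of them contains $v_\emptyset$.
But $v_\emptyset\in L\subseteq K$, so $K_\epsilon=K$ is one more quotient.
\qed
\end{proof}

\section{Conclusions}

Table~\ref{tab} collects the witnesses and the words that separate the quotients of their closures.
In each exponential case, the lower bound comes from the single test ``$x_Sy_r$ is in the closure if and only if $r\in S$''.
The last row has one extra quotient, the closure itself.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{||l||c|c|c|c||}
\hline
closure & bound & witness & $x_S$ & $y_r$\\
\hline\hline
prefix & $n$ & $A_0$ & -- & --\\
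\hline
suffix, with $\emptyset$ & $2^{n-1}$ & $A_0$ & $w_S$ & $w_{\{r\}}$\\
\hline
suffix, without $\emptyset$ & $2^n-1$ & $((\Sigma\setminus\{a\})\cup a\Sigma^{n-1})^*$ & $w_Sw_S$ & $a^r$\\
\hline
factor & $2^{n-1}$ & $A_0$ & $w_S$ & $w_{\{r\}}$\\
\hline
subword & $2^{n-2}+1$ & $\{\epsilon\}\cup\bigcup_{c\in\Gamma}cB_c$ & $dv_S$ & $v_{\{r\}}$\\
\hline
\end{tabular}
\end{center}
\caption{Witnesses for Theorem~\ref{thm}.}
\label{tab}
\end{table}

\end{document}
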